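\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Expt}{\mathbb{E}}
\newcommand{\dfn}{\stackrel{\textnormal{def}}{=}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\bsnr}{\mathrm{S}\wt{\mathrm{N}}\mathrm{R}}
\newcommand{\Cw}{C_\infty}

\begin{document}

\title{The Reliability Function of the AWGN Channel with Noisy Output Feedback}
\author{Claude}
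\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an additive white Gaussian noise (AWGN) channel under an expected power constraint, whose outputs are returned to the transmitter through a second AWGN channel. The best error exponent of this system is known to be finite, but at positive rates only bounds on it have been available. In this work we determine it exactly, for every signal-to-noise ratio and every feedback noise level, at all rates between an explicit critical rate and capacity. When the bandwidth is unlimited, we determine it at all rates below capacity. The optimal scheme consults the feedback once, in order to decide whether to retransmit. The converses perturb only the part of the noise that the feedback does not reveal, and at low rates they couple two runs of the encoder. For coded feedback, we prove that the best known exponent for a fixed number of messages is optimal, closing a gap left by Kim, Lapidoth and Weissman.
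\end{abstract}

\section{Introduction}\label{sec:intro}
Without feedback, the reliability function of the AWGN channel is known at all rates above a critical rate \cite{Shannon}, and at all rates when the bandwidth is unlimited \cite{Gallager}. With noiseless feedback it is infinite, as Schalkwijk and Kailath showed in 1966 \cite{SK1,SK2}. Any physical feedback link is noisy, however, and then the reliability function is finite again \cite{KLW07}. What is its value? To our knowledge, the answer has not been known at any rate strictly between zero and capacity, for any feedback noise level. In this paper we give the answer in both of the regimes just mentioned.

The model is the standard one. Terminal A sends a message to Terminal B over an AWGN channel with unit noise variance, using a fixed number of channel uses and expected power at most $P$. After each use it observes the channel output corrupted by independent Gaussian noise of variance $\wt\sigma^2$. This is called \textit{passive} feedback, as opposed to \textit{active} feedback, where Terminal B may encode what it sends back. The quality of the feedback enters our results through the single number
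\begin{align}\label{eq:v}
v\dfn\frac{\wt\sigma^2}{1+\wt\sigma^2}\in(0,1),
\end{align}
the fraction of the forward noise power that stays unknown to Terminal A.

Our main contribution is a pair of exact formulas. Above a critical rate, which is strictly smaller than the capacity $C$, the reliability function is
\begin{align*}
E(R)=\max_{0\le t<1}\left\{\frac{t}{2v}\left(\frac{P}{e^{2R}-1+t}-\frac{1-v}{1-t}\right)+\frac12\ln(1-t)\right\}
\end{align*}
(Theorem~\ref{thm:band}). With unlimited bandwidth and capacity $\Cw$, it consists of the curve $(\sqrt{\Cw}-\sqrt{(1-v)R})^2/(2v)$ at low rates, the curve $(\sqrt{\Cw}-\sqrt R)^2/v$ at high rates, and their common tangent in between (Theorem~\ref{thm:wide}). Setting $v=1$ gives the classical non-feedback exponents. The converses apply to arbitrary nonlinear and randomized encoders.

For example, let $P=\wt\sigma^2=1$, so that the feedback link is as noisy as the forward link. The formula for $E(R)$ is then valid from $0.585\,C$ up to $C$. At the lower end of this range it equals $0.0621$, whereas the reliability without feedback is $0.0341$.

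Let us outline the argument. The forward noise is the sum of a \textit{revealed} part, which Terminal A learns, and an independent \textit{hidden} part. If the revealed part is atypical, Terminal A can retransmit at high power, at a negligible expected cost. Errors are therefore caused by large deviations of the hidden part. Conversely, such deviations cannot affect the encoder, so we may let them depend on its transmissions without changing the law of the energy it spends. At high rates we use them to push the capacity below $R$. At low rates we draw two runs of the encoder that explain the same weak observation, and move the output to the midpoint between them.

We also prove a converse for active feedback. For a fixed number $M$ of messages, the optimal exponent is $\frac{M}{M-1}$ times the sum of the forward and feedback signal-to-noise ratios (Theorem~\ref{thm:active}).

\textit{Related work.} The closest work is that of Kim, Lapidoth and Weissman \cite{KLW07}, who studied the same passive model. They derived upper and lower bounds, and showed that the reliability is of order $1/\wt\sigma^2$ as $\wt\sigma\to0$. We follow them in using a change of measure for the converse, and detection followed by retransmission for achievability. Rare high-power retransmissions go back at least to Kramer \cite{Kramer}. Chance and Love \cite{CL} obtained lower bounds from a linear inner code, which improve on the non-feedback exponent at low rates; see \cite{KKT} for recent progress on linear codes. The starting point of the present paper is the work of Ben-Yishai and Shayevitz \cite{BS}, whose active schemes exceed the sphere-packing exponent when the feedback link is much stronger than the forward link. For active feedback and finitely many messages, the exponent in Theorem~\ref{thm:active} was shown to be achievable in \cite{KLW11} for $M=2$ and in \cite{PD} for all $M$. The converse in \cite{KLW11} does not match it. Different models, with a peak energy constraint or with noiseless rate-limited feedback, are studied in \cite{BY,XK} and \cite{MGW} respectively.

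Several of our tools are adapted from classical ones. These are Shannon's cone analysis \cite{Shannon}, Haroutunian's test channels \cite{Haroutunian}, erasure rules of the kind studied by Forney \cite{Forney}, and the Elias and straight-line bounds \cite{SGB}. The proof of Theorem~\ref{thm:active} uses the cut-and-paste property of communication protocols \cite{BJKS}.

\textit{Organization.} Sections~\ref{sec:notation} and~\ref{sec:setup} fix the notation and the model, and Section~\ref{sec:prelim} collects the tools common to the proofs. Limited bandwidth is treated in Section~\ref{sec:band}, unlimited bandwidth in Section~\ref{sec:wide}, and active feedback in Section~\ref{sec:active}.

\section{Notation and Definitions}\label{sec:notation}
Rates and exponents are in nats. Boldface letters denote vectors, with Euclidean norm $\|\cdot\|$ and inner product $\ip{\cdot}{\cdot}$, and $X^n\dfn(X_1,\ldots,X_n)$. The complement and the indicator of an event $\cA$ are $\overline{\cA}$ and $\ind_\cA$. The constants implied by $O(\delta)$ do not depend on the block length or on the transmission time. The capacity of the forward channel is $C\dfn\frac12\ln(1+P)$.

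\section{Setup}\label{sec:setup}
The forward and feedback channels are
\begin{align*}
Y_n=X_n+Z_n,\qquad \wt Y_n=Y_n+\wt Z_n,\qquad n=1,\ldots,N,
\end{align*}
where $Z_n\sim\cN(0,1)$ and $\wt Z_n\sim\cN(0,\wt\sigma^2)$, with $0<\wt\sigma^2<\infty$. The message $W$ is uniform on $\{1,\ldots,M\}$, and the terminals may share a random variable $S$. The message, $S$ and all noise samples are mutually independent. A \textit{scheme} consists of measurable maps
\begin{align*}
X_n=\varphi_n(W,\wt Y^{n-1},S),\qquad \wh W=\psi(Y^N,S).
\end{align*}
Its error probability is $p_e\dfn\Pr(\wh W\ne W)$. Let $p^*(N,M,\cE)$ be the infimum of $p_e$ over all schemes with $\Expt\|\bs X\|^2\le\cE$.

\textit{Limited bandwidth.} Fix $P=\snr>0$. We denote by $\underline E(R)$ and $\overline E(R)$ the lower and upper limits of
\begin{align*}
-\frac1N\ln p^*\big(N,\lceil e^{NR}\rceil,NP\big)
\end{align*}
as $N\to\infty$. When they agree, their common value is the \textit{reliability function} $E(R)$.

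\textit{Unlimited bandwidth.} Here a transmission of duration $T$ has expected energy at most $2\Cw T$ and may occupy any number of channel uses. The constant $\Cw>0$ is the capacity per unit time. The reliability function is
\begin{align}\label{eq:Einfdef}
E_\infty(R)\dfn\lim_{T\to\infty}-\frac1T\ln\inf_N p^*\big(N,\lceil e^{TR}\rceil,2\Cw T\big).
\end{align}

\textit{Active feedback.} In Section~\ref{sec:active} the feedback channel is instead $\wt Y_n=\wt X_n+\wt Z_n$, where $\wt X_n=\wt\varphi_n(Y^n,S)$. The constraints are $\Expt\|\bs X\|^2\le NP$ and $\Expt\|\wt{\bs X}\|^2\le N\wt P$, and we put $\bsnr\dfn\wt P/\wt\sigma^2>0$. This is the model of \cite{BS}.

\section{Preliminaries}\label{sec:prelim}
We first split the noise into two parts. We then give two lemmas used in the converse proofs, and one used in the achievability proofs.

\subsection{Revealed and Hidden Noise}
With $v$ as in \eqref{eq:v}, define
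\begin{align*}
U_n\dfn(1-v)(Z_n+\wt Z_n),\qquad H_n\dfn Z_n-U_n.
\end{align*}
Since $U_n=\Expt[Z_n\mid Z_n+\wt Z_n]$, the variables $U_n\sim\cN(0,1-v)$ and $H_n\sim\cN(0,v)$ are independent. Moreover, $\wt Y_n=X_n+U_n/(1-v)$. By induction on $n$, the triples $(W,\wt Y^n,S)$ and $(W,U^n,S)$ determine each other. The passive model is thus equivalent to
\begin{align}\label{eq:model}
\bs Y=\bs X+\bs U+\bs H,\qquad X_n=x_n(W,U^{n-1},S).
\end{align}
In particular, the entire vector $\bs H$ is independent of $(W,S,\bs U,\bs X)$.

\subsection{Reduction to Bounded Energy}
\begin{lemma}\label{lem:trunc}
Let $\delta\in(0,1)$, and consider a scheme with $\Expt\|\bs X\|^2\le\cE$ and error probability $p_e$. There is a scheme with the same $N$ and $M$, with no shared randomness, and with $\|\bs X\|^2\le(1+\delta)\cE$ always, in which some event $\cG$ determined by $(W,\bs U)$ satisfies
\begin{align}\label{eq:trunc}
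\Pr(\cG)\ge\frac\delta4,\qquad \frac\delta4\Pr(\cG,\wh W\ne W)\le p_e.
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $\cG$ be the event that the original encoder spends energy at most $(1+\delta)\cE$. By Markov's inequality, $\Pr(\cG)\ge\delta/2$. Hence the values of $S$ for which $\Pr(\cG\mid S)\ge\delta/4$ have probability at least $\delta/4$, and for one of them the conditional error probability is at most $4p_e/\delta$. Fix this value. Let the new encoder follow the old one until the next symbol would take the total energy above $(1+\delta)\cE$, and send zeros from then on. The two encoders agree on $\cG$.
\end{IEEEproof}

\subsection{A Strong Converse}
The next lemma is a version of the strong converse with feedback (cf.\ \cite{FT}). It allows the encoder any causal side information, and it is uniform in the number of channel uses. The proof is in Appendix~\ref{app:sc}.

\begin{lemma}\label{lem:sc}
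Let $(\cF_j)_{j=0}^J$ be a filtration, and let $W$ be $\cF_0$-measurable and uniform on $M$ values. Let $V_j=\xi_j+\zeta_j$, where $\xi_j$ is $\cF_{j-1}$-measurable, and $\zeta_j\sim\cN(0,1)$ is $\cF_j$-measurable and independent of $\cF_{j-1}$. Suppose that $\sum_j\xi_j^2\le A$ always. If $W\to V^J\to W'$ is a Markov chain, then for every $\gamma>0$,
\begin{align*}
\Pr(W'=W)\le\frac A{\gamma^2}+\frac{e^\gamma}M\Big(1+\frac AJ\Big)^{J/2}\le\frac A{\gamma^2}+\frac{e^{\gamma+A/2}}M.
\end{align*}
\end{lemma}

\subsection{Retransmission}\label{sec:retx}
Suppose that a first phase has ended with a tentative decision $\wh W_0$ at Terminal B, and let $\cA$ be an \textit{alarm} event that Terminal A can recognize at that time. Given a parameter $T$, put $\ell=\lceil\sqrt T\rceil$ and $L=\lceil(M+1)^{1/\ell}\rceil$. Assign to the messages distinct nonzero points of the grid $\{0,T,\ldots,(L-1)T\}^\ell$. In $\ell$ further channel uses, Terminal A sends the point assigned to $W$ if $\cA$ has occurred, and zeros otherwise. Terminal B rounds each output to the nearest multiple of $T$. If the result is the point of some message, it declares that message. Otherwise it declares $\wh W_0$.

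\begin{lemma}\label{lem:retx}
Suppose that $\ln M=O(T)$ and that $\Pr(\cA)$ decays exponentially in $T$. Then the expected energy of the retransmission tends to zero as $T\to\infty$, and
\begin{align*}
p_e\le\Pr(\overline\cA,\wh W_0\ne W)+2\ell e^{-T^2/8}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
The expected energy is at most $\ell L^2T^2\Pr(\cA)=e^{O(\sqrt T)}\Pr(\cA)$. Rounding recovers the transmitted point unless one of the $\ell$ noise samples has magnitude at least $T/2$. If it does recover the point, an error requires both $\overline\cA$ and $\wh W_0\ne W$.
\end{IEEEproof}

\section{Limited Bandwidth}\label{sec:band}
We describe the scheme in Subsection~\ref{sec:band-scheme}, state the result in Subsection~\ref{sec:band-result}, and prove it in Subsection~\ref{sec:band-proof}.

\subsection{The Proposed Scheme}\label{sec:band-scheme}
Fix $0<\delta<\sqrt P$ and let $n=N-\lceil\sqrt N\rceil$. The codebook consists of $M=\lceil e^{NR}\rceil$ independent points, uniform on the sphere of radius $\sqrt{nP}$ in $\mathbb R^n$. For a vector $\bs U\in\mathbb R^n$, let $U_\parallel$ be its coordinate along the transmitted codeword, and let $\bs U_\perp$ be its orthogonal component.
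\begin{enumerate}[(A)]
\item Transmission: \textbf{Terminal A} sends the codeword of $W$. \textbf{Terminal B} lets $\wh W_0$ be the index of the codeword nearest to $\bs Y$.
\item Test: \textbf{Terminal A} computes $\bs U$ from the feedback, and raises an alarm unless
\begin{align}\label{eq:test1}
U_\parallel\ge-\delta\sqrt n\qquad\text{and}\qquad\|\bs U\|^2\le n(1-v+\delta).
\end{align}
\item Retransmission and decoding: as in Subsection~\ref{sec:retx}, with $T=N$.
\end{enumerate}
The alarm probability does not depend on the codebook. The random codebook can therefore be replaced by its best realization without changing the expected energy.

\subsection{Main Result: The Reliability Function above the Critical Rate}\label{sec:band-result}
For $k>0$ and $0\le t<1$ define
\begin{align}\label{eq:f}
f(t,k)\dfn\frac{tP}{2v(k+t)}-\frac{t(1-v)}{2v(1-t)}+\frac12\ln(1-t),\qquad
s(t)\dfn\frac{1-v}{(1-t)^2}+\frac v{1-t},
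\end{align}
and for $0<R\le C$ define
\begin{align*}
E_{sp}(R;v)\dfn\max_{0\le t<1}f(t,e^{2R}-1).
\end{align*}
The following elementary facts are verified in Appendix~\ref{app:calc}.

\begin{lemma}\label{lem:calc}
Let $v\in(0,1]$, $0<R<C$ and $k=e^{2R}-1$.
\begin{enumerate}[(i)]
\item The maximizer $t$ is the unique solution in $(0,1)$ of
\begin{align}\label{eq:stat}
(k+t)^2s(t)=kP.
\end{align}
\item $E_{sp}(\cdot\,;v)$ is continuous on $(0,C]$ and vanishes at $C$. Its derivative on $(0,C)$ is $-\rho(R)$, where $\rho(R)\dfn(1+1/k)\,t\,s(t)/v$.
\item There is a unique \textit{critical rate} $R_{cr}\in(0,C)$ with $\rho(R_{cr})=1$. Moreover, $\rho>1$ below $R_{cr}$ and $\rho<1$ above it.
\item $E_{sp}(R;v)$ is strictly decreasing in $v$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:band}
For every $P>0$ and every feedback noise variance $\wt\sigma^2>0$,
\begin{align*}
E(R)=E_{sp}(R;v),\qquad R_{cr}\le R<C.
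\end{align*}
For $0<R<R_{cr}$,
\begin{align*}
E_{sp}(R_{cr};v)+R_{cr}-R\le\underline E(R)\le\overline E(R)\le E_{sp}(R;v).
\end{align*}
\end{theorem}

A Taylor expansion, also given in Appendix~\ref{app:calc}, yields the behavior near capacity.

\begin{corollary}\label{cor:cap}
As $R\uparrow C$,
\begin{align*}
E(R)=(1+o(1))\frac{(C-R)^2}{2\,\mathsf V(v)},\qquad \mathsf V(v)\dfn\frac{vP\,\big(2+(2-v)P\big)}{2(1+P)^2}.
\end{align*}
\end{corollary}

\begin{remark}
$E_{sp}(R;1)$ is Shannon's sphere-packing exponent, and $\mathsf V(1)$ is the dispersion of the AWGN channel. By Lemma~\ref{lem:calc}(iv), feedback of any quality takes the reliability strictly above the sphere-packing exponent on all of $[R_{cr},C)$. Near capacity the gain is a factor $\mathsf V(1)/\mathsf V(v)$, which lies between $1/(v(2-v))$ and $1/v$.
\end{remark}

\begin{remark}
In the active model, Terminal B may send $\wt X_n=\sqrt{\wt P/(1+P)}\,Y_n$. This gives passive feedback with $v=(1+\snr)/(1+\snr+\bsnr)$. Thus the sphere-packing exponent can be exceeded in the model of \cite{BS} at all rates close to capacity, with no coding at Terminal B, and even if $\bsnr<\snr$.
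\end{remark}

\begin{remark}
For $P=1$ and $v=\frac12$, the pair $k=\frac12$, $t=1-\frac{\sqrt3}2$ satisfies \eqref{eq:stat} and gives $\rho=1$. Hence $R_{cr}=\frac12\ln\frac32$, which yields the numbers quoted in Section~\ref{sec:intro}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:band}}\label{sec:band-proof}
We write $E_{sp}(R)$ for $E_{sp}(R;v)$. By Lemma~\ref{lem:calc}, the function $E_{sp}(r)+r$ decreases up to $R_{cr}$ and increases after it. It therefore suffices to show, for $0<R<C$, that
\begin{align}\label{eq:goal}
\min_{R\le r\le C}\{E_{sp}(r)+r-R\}\le\underline E(R)\le\overline E(R)\le E_{sp}(R).
\end{align}
Both bounds use the same parameters. Given a rate $r\in(0,C)$, let $k=e^{2r}-1$, let $t$ solve \eqref{eq:stat}, and put
\begin{align}\label{eq:ab}
a\dfn\frac k{k+t},\qquad b\dfn\frac1{1-t},\qquad s\dfn s(t)=(1-v)b^2+vb.
\end{align}
Then \eqref{eq:stat} reads $a^2P=ks$.

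\textit{Achievability.} The test \eqref{eq:test1} fails with exponentially small probability. By Lemma~\ref{lem:retx}, the scheme meets the power constraint for large $N$, and we need only bound $\Pr(\overline\cA,\wh W_0\ne W)$.

Define $I\dfn\frac12\ln(1+Y_\parallel^2/\|\bs Y_\perp\|^2)$ if $Y_\parallel>0$, and $I\dfn0$ otherwise. In the first case, $e^{-I}$ is the sine of the angle between $\bs X$ and $\bs Y$. A cap of angular radius $\phi\le\pi/2$ covers a fraction at most $(\sin\phi)^{n-1}$ of the sphere. The other codewords are independent of $(\bs X,\bs U,\bs H)$, so
\begin{align}\label{eq:cap}
\Pr(\wh W_0\ne W\mid\bs X,\bs U,\bs H)\le\min\{1,Me^{-(n-1)I}\}.
\end{align}

We next bound the lower tail of $I$. Fix $r\in(0,C)$, and condition on a pair $(\bs X,\bs U)$ satisfying \eqref{eq:test1}. Then $Y_\parallel\sim\cN(m,v)$, where $m\ge\sqrt n(\sqrt P-\delta)>0$. Independently, $\bs Y_\perp$ is Gaussian in $n-1$ dimensions, with mean $\bs U_\perp$ and variance $v$ in each. The event $I\le r$ means that $Y_\parallel\le\sqrt k\|\bs Y_\perp\|$, and so it implies
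\begin{align*}
2amY_\parallel\le a^2m^2+k\|\bs Y_\perp\|^2.
\end{align*}
By the Chernoff bound with parameter $\lambda=t/(2vk)$, its conditional probability is at most
\begin{align*}
\Expt e^{\lambda(a^2m^2-2amY_\parallel)}\cdot\Expt e^{\lambda k\|\bs Y_\perp\|^2}
=\exp\Big(-\frac{tm^2}{2v(k+t)}\Big)\cdot(1-t)^{-\frac{n-1}2}\exp\Big(\frac{t\|\bs U_\perp\|^2}{2v(1-t)}\Big).
\end{align*}
Using \eqref{eq:test1} and \eqref{eq:f}, we get
\begin{align}\label{eq:tail}
\Pr(\overline\cA,I\le r)\le e^{-n(E_{sp}(r)-O(\delta))}.
\end{align}
This holds trivially for $r=C$ as well.

Now take a grid $R=r_0<r_1<\cdots<r_J=C$ with gaps at most $\eta$. By \eqref{eq:cap},
\begin{align*}
\Pr(\overline\cA,\wh W_0\ne W)\le\Pr(\overline\cA,I\le R)+\sum_{j=1}^JMe^{-(n-1)r_{j-1}}\Pr(\overline\cA,I\le r_j)+Me^{-(n-1)C}.
\end{align*}
Apply \eqref{eq:tail} to the probabilities on the right, and let $N\to\infty$, then $\delta\to0$, and then $\eta\to0$. This proves the first inequality in \eqref{eq:goal}.

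\textit{Converse.} Fix $r\in(0,R)$, with parameters \eqref{eq:ab}, and fix $\delta\in(0,1)$ so small that
\begin{align}\label{eq:slack}
\tfrac12\ln(1+(1+\delta)k)<R.
\end{align}
Take any sequence of schemes with rate $R$ and power $P$, and pass to the schemes given by Lemma~\ref{lem:trunc}.

Define a new probability measure $Q$ as follows. The pair $(W,\bs U)$, and hence $\bs X$, keeps its original law. The hidden noise is
\begin{align}\label{eq:Q}
\bs H=(a-1)\bs X+(b-1)\bs U+\bar{\bs H},
\end{align}
where $\bar{\bs H}$ is i.i.d.\ $\cN(0,vb)$ and independent of $(W,\bs U)$. Since $\cG$ is determined by $(W,\bs U)$, we still have $Q(\cG)\ge\delta/4$.

Under $Q$ the output is $Y_i=aX_i+(bU_i+\bar H_i)$, and the term in parentheses has variance $s$. Apply Lemma~\ref{lem:sc} with $V_i=Y_i/\sqrt s$, with $\cF_i=\sigma(W,U^i,\bar H^i)$, and with
\begin{align*}
A=(1+\delta)NPa^2/s=(1+\delta)Nk.
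\end{align*}
Taking $\gamma=N^{2/3}$ and using \eqref{eq:slack}, we find that $Q(\wh W=W)\to0$.

The log-likelihood ratio of $Q$ with respect to the original law is
\begin{align*}
\Lambda=\frac{\|\bs H\|^2}{2v}-\frac{\|\bar{\bs H}\|^2}{2vb}-\frac N2\ln b.
\end{align*}
By \eqref{eq:Q},
\begin{align*}
\|\bs H\|^2=(1-a)^2\|\bs X\|^2+2(a-1)\ip{\bs X}{(b-1)\bs U+\bar{\bs H}}+\|(b-1)\bs U+\bar{\bs H}\|^2.
\end{align*}
The first term is at most $(1-a)^2(1+\delta)NP$. Since $X_i$ is $\cF_{i-1}$-measurable, the second is a sum of martingale differences under $Q$, with total variance $O(N)$. The third term and $\|\bar{\bs H}\|^2$ obey the law of large numbers. Hence, with $Q$-probability tending to one,
\begin{align}\label{eq:Lam}
\frac\Lambda N\le D+\frac{\delta P}{2v}+\delta,\qquad
D\dfn\frac{(1-a)^2P+(b-1)^2(1-v)}{2v}+\frac{b-1-\ln b}2.
\end{align}

We claim that $D=E_{sp}(r)$. Indeed, $f(t,k)=\frac1{2v}\big[(1-a)P-(b-1)(1-v)\big]-\frac12\ln b$. Since $1-a=ta/k$ and $b-1=tb$,
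\begin{align*}
2v\big(D-f(t,k)\big)=-a(1-a)P+(b-1)\big((1-v)b+v\big)=t\Big(s-\frac{a^2P}k\Big)=0.
\end{align*}

With $Q$-probability at least $\delta/4-o(1)$, the events $\cG$, $\{\wh W\ne W\}$ and \eqref{eq:Lam} all occur. Therefore
\begin{align*}
\Pr(\cG,\wh W\ne W)=\Expt_Q\big[\ind_\cG\ind_{\{\wh W\ne W\}}e^{-\Lambda}\big]\ge\Big(\frac\delta4-o(1)\Big)e^{-N(E_{sp}(r)+O(\delta))}.
\end{align*}
By \eqref{eq:trunc}, $\overline E(R)\le E_{sp}(r)+O(\delta)$. Letting $\delta\to0$ and then $r\uparrow R$ proves the last inequality in \eqref{eq:goal}.\hfill$\blacksquare$

\section{Unlimited Bandwidth}\label{sec:wide}
With unlimited bandwidth the gap below the critical rate can be closed. This requires a stricter test in the scheme, and a different converse.

\subsection{Description of the Scheme}\label{sec:wide-scheme}
Fix $\delta\in(0,1)$, and let $M=\lceil e^{TR}\rceil$ and $n=\lceil5RT/\delta^2\rceil$. For large $T$ there are unit vectors $\bs c_1,\ldots,\bs c_M\in\mathbb R^n$ with $|\ip{\bs c_i}{\bs c_j}|\le\delta$ for all $i\ne j$. Indeed, by Hoeffding's inequality, vectors with independent uniform $\pm1/\sqrt n$ entries fail with probability at most $M^2e^{-n\delta^2/2}<1$. Put
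\begin{align*}
u_j\dfn\frac{\ip{\bs c_j}{\bs U}}{\sqrt{2T}},\qquad h_j\dfn\frac{\ip{\bs c_j}{\bs H}}{\sqrt{2T}},\qquad\tau\dfn\sqrt{(1-v)R}.
\end{align*}
\begin{enumerate}[(A)]
\item Transmission: \textbf{Terminal A} sends $\sqrt{2\Cw T-1}\,\bs c_W$. \textbf{Terminal B} lets $\wh W_0$ be the index $j$ that maximizes $\ip{\bs c_j}{\bs Y}$.
\item Test: \textbf{Terminal A} raises an alarm unless
\begin{align*}
u_W\ge-\delta\qquad\text{and}\qquad\max_ju_j\le\tau+\delta.
\end{align*}
\item Retransmission and decoding: as in Subsection~\ref{sec:retx}.
\end{enumerate}

\subsection{Main Result: The Reliability Function at All Rates}
Define
\begin{align*}
R_1\dfn\frac{(1-v)\Cw}{(1+v)^2},\qquad R_2\dfn\frac{\Cw}{(1+v)^2}.
\end{align*}

\begin{theorem}\label{thm:wide}
For every $\Cw>0$, every $\wt\sigma^2>0$ and every $0<R<\Cw$, the limit \eqref{eq:Einfdef} exists and equals
\begin{align}\label{eq:wide}
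E_\infty(R)=\begin{cases}
\dfrac1{2v}\Big(\sqrt{\Cw}-\sqrt{(1-v)R}\Big)^2&\text{if }0<R\le R_1,\\[2mm]
\dfrac{\Cw}{1+v}-R&\text{if }R_1\le R\le R_2,\\[3mm]
\dfrac1v\Big(\sqrt{\Cw}-\sqrt R\Big)^2&\text{if }R_2\le R<\Cw.
\end{cases}
\end{align}
\end{theorem}

\begin{remark}
The three pieces join continuously, with slope $-1$ at $R_1$ and $R_2$. Above $R_2$, feedback multiplies the non-feedback reliability by exactly $1/v=1+1/\wt\sigma^2$. The first piece has no counterpart without feedback, since $R_1=0$ when $v=1$.
\end{remark}

\begin{remark}
As $\wt\sigma\to0$ the first piece takes over the whole range of rates, and
\begin{align*}
\lim_{\wt\sigma\to0}\wt\sigma^2E_\infty(R)=\tfrac12\big(\sqrt{\Cw}-\sqrt R\big)^2.
\end{align*}
For unlimited bandwidth, this identifies the constant in the $1/\wt\sigma^2$ law of \cite{KLW07}. It is half of what a sphere-packing argument gives.
\end{remark}

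\subsection{Proof of Theorem~\ref{thm:wide}}
Let $F(R)$ denote the right-hand side of \eqref{eq:wide}, and let $c\dfn\sqrt{\Cw}$.

\textit{Achievability.} Each $u_j$ has variance $(1-v)/(2T)$, so
\begin{align*}
\Pr(\cA)\le e^{-T\delta^2/(1-v)}+Me^{-T(\tau+\delta)^2/(1-v)}.
\end{align*}
This is exponentially small, and Lemma~\ref{lem:retx} applies. Condition on $W=w$ and put $c_\delta\dfn(1-\delta)c-2\delta$. For large $T$, a wrong tentative decision without an alarm implies that one of the events
\begin{align*}
\cD_j\dfn\{u_j+h_j-h_w\ge c_\delta,\ u_j\le\tau+\delta\},\qquad j\ne w,
\end{align*}
occurs. The variables $h_j$ and $h_w$ are independent of $u_j$, have variance $v/(2T)$, and have correlation coefficient at most $\delta$ in magnitude. Hence, for all $\lambda,\mu,\nu,g\ge0$,
\begin{align*}
\Pr(\cD_j,h_w\ge-g)&\le\Expt\exp\Big(2T\big[\lambda(u_j+h_j-h_w-c_\delta)+\mu(\tau+\delta-u_j)+\nu(h_w+g)\big]\Big)\\
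&\le e^{-T(\Psi-O(\delta))},
\end{align*}
where
\begin{align*}
\Psi\dfn2\lambda c-2\mu\tau-2\nu g-(1-v)(\lambda-\mu)^2-v\lambda^2-v(\lambda-\nu)^2.
\end{align*}
When $\nu=0$, the same bound holds for $\Pr(\cD_j)$ itself. We choose the parameters according to the rate.
\begin{enumerate}[(i)]
\item If $R\le R_1$, take $\lambda=(c-\tau)/(2v)$, $\mu=\lambda-\tau/(1-v)$ and $\nu=0$. The condition $\mu\ge0$ is equivalent to $R\le R_1$, and $\Psi=(c-\tau)^2/(2v)+R$.
\item If $R_1\le R\le R_2$, take $\lambda=c/(1+v)$ and $\mu=\nu=0$. Then $\Psi=\Cw/(1+v)$.
\item If $R\ge R_2$, take $g=c-\sqrt R$, $\lambda=\sqrt R$, $\mu=0$ and $\nu=\lambda-g/v$. The condition $\nu\ge0$ is equivalent to $R\ge R_2$, and $\Psi=g^2/v+R$. The remaining event $h_w<-g$ does not depend on $j$, and has probability at most $e^{-Tg^2/v}=e^{-TF(R)}$.
\end{enumerate}
In all three cases $\Psi=F(R)+R$. A union bound over $j$ shows that the scheme attains the exponent $F(R)-O(\delta)$, and $\delta$ is arbitrary.

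\textit{Converse.} We prove the following claim. Let $\theta,a,b\in[0,1]$ and $\bar\theta=1-\theta$, and set
\begin{align}\label{eq:rB}
r\dfn\Cw\Big(\theta b^2+\frac{\bar\theta a^2}{1-v}\Big),\qquad
B\dfn\Cw\Big(\frac{\theta(1-b)^2}v+\frac{\bar\theta(1-a)^2}{2v}\Big).
\end{align}
If $0<r<R$, then the upper limit of the expression in \eqref{eq:Einfdef} is at most $B$.

The claim implies the converse, because every point $(r,F(r))$ has the form \eqref{eq:rB}. For $r\le R_1$ take $\theta=0$ and $a=\sqrt{(1-v)r/\Cw}$. For $r\ge R_2$ take $\theta=1$ and $b=\sqrt{r/\Cw}$. For the segment in between, take $a=\frac{1-v}{1+v}$ and $b=\frac1{1+v}$, and let $\theta$ run from $0$ to $1$. The upper limit is thus at most $F(r)$ for every $r\in(0,R)$, and $F$ is continuous.

To prove the claim, fix $\delta\in(0,1)$ with $(1+\delta)r<R$. For each $T$ take any scheme, with any number $N$ of channel uses, and pass to the scheme given by Lemma~\ref{lem:trunc}. It satisfies
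\begin{align*}
\|\bs X\|^2\le\cE'\dfn2(1+\delta)\Cw T.
\end{align*}
All the $o(1)$ terms below are uniform in $N$ and in the scheme.

\textit{1) Splitting the channel.} Let $\bs U_1,\bs U_2$ be independent copies of $\bs U$, and let $\bs H_1,\bs H_2$ be independent copies of $\bs H$, all mutually independent and independent of $W$. Run the encoder on $\bs U=\sqrt\theta\,\bs U_1+\sqrt{\bar\theta}\,\bs U_2$, and put
\begin{align}\label{eq:split}
\bs Y_1=\sqrt\theta\,\bs X+\bs U_1+\bs H_1,\qquad\bs Y_2=\sqrt{\bar\theta}\,\bs X+\bs U_2+\bs H_2.
\end{align}
Then $\bs Y=\sqrt\theta\,\bs Y_1+\sqrt{\bar\theta}\,\bs Y_2$ realizes the model \eqref{eq:model}. The decision is a function $\wh W(\bs Y_1,\bs Y_2)$. Both $\bs X$ and $\cG$ are determined by $\Omega\dfn(W,\bs U_1,\bs U_2)$.

\textit{2) A second run of the encoder.} Define the weak observation $\bs V=(\bs V_1,\bs V_2)$ by
\begin{align*}
\bs V_1\dfn b\sqrt\theta\,\bs X+\bs U_1+\bs H_1,\qquad\bs V_2\dfn a\sqrt{\bar\theta}\,\bs X+\bs U_2.
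\end{align*}
Given $\bs V$, draw $\Omega'$ from the conditional law of $\Omega$ given $\bs V$, independently of everything else. Let $W'$, $\bs X'$ and $\cG'$ be the message, the input and the event determined by $\Omega'$. Thus $\Omega$ and $\Omega'$ are conditionally i.i.d.\ given $\bs V$, and $\bs H_2$ is independent of $(\Omega,\Omega',\bs H_1)$.

List the coordinates of $\bs V_1$ and $\bs V_2/\sqrt{1-v}$ alternately, in order of time. Consider the filtration generated by $W$ and by the coordinates of $\bs U_1,\bs H_1,\bs U_2$ that have appeared so far. Since $X_i$ depends only on $W$ and on noise from before time $i$, Lemma~\ref{lem:sc} applies with $A=2(1+\delta)rT$. Taking $\gamma=T^{2/3}$ gives
\begin{align}\label{eq:distinct}
\Pr(W'=W)=o(1).
\end{align}

\textit{3) The two inputs are not far apart.} By conditional independence,
\begin{align*}
\Pr(\cG\cap\cG')&=\Expt\big[\Pr(\cG\mid\bs V)^2\big]\ge\delta^2/16,\\
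\Expt\big[\ind_{\cG\cap\cG'}\ip{\bs X}{\bs X'}\big]&=\Expt\big\|\Expt[\ind_\cG\bs X\mid\bs V]\big\|^2\ge0.
\end{align*}
Let $p$ be the probability of $\cG\cap\cG'\cap\{\ip{\bs X}{\bs X'}\ge-\delta\cE'\}$. Since $\ip{\bs X}{\bs X'}\le\cE'$ always, the second line gives $0\le p-\delta(\Pr(\cG\cap\cG')-p)$. The first line then gives $p\ge\delta^3/32$. By \eqref{eq:distinct}, the event
\begin{align*}
\cB\dfn\cG\cap\cG'\cap\{\ip{\bs X}{\bs X'}\ge-\delta\cE'\}\cap\{W\ne W'\}
\end{align*}
has probability at least $\delta^3/32-o(1)$. On $\cB$ we have
\begin{align}\label{eq:close}
\|\bs X-\bs X'\|^2\le2(1+\delta)\cE'.
\end{align}

\textit{4) An output on which the decoder fails.} Define
\begin{align*}
\bs Y_1^*\dfn\bs V_1,\qquad\bs Y_2^*\dfn\bs V_2+(1-a)\sqrt{\bar\theta}\,\frac{\bs X+\bs X'}2+\bs H_2,\qquad W^*\dfn\wh W(\bs Y_1^*,\bs Y_2^*).
\end{align*}
Exchanging $\Omega$ and $\Omega'$ preserves the law of $(\Omega,\Omega',\bs V,\bs H_2)$, and changes neither $\cB$ nor $W^*$. So $\Pr(\cB,W^*\ne W)=\Pr(\cB,W^*\ne W')$. On $\cB$, the decision $W^*$ differs from at least one of $W$ and $W'$. Hence
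\begin{align}\label{eq:half}
\Pr(\cB,W^*\ne W)\ge\tfrac12\Pr(\cB)\ge\delta^3/64-o(1).
\end{align}

\textit{5) Change of measure.} Comparing with \eqref{eq:split}, we have $\bs Y_i^*=\bs Y_i+\bs d_i$ for $i=1,2$, where
\begin{align*}
\bs d_1=(b-1)\sqrt\theta\,\bs X,\qquad\bs d_2=(1-a)\sqrt{\bar\theta}\,\frac{\bs X'-\bs X}2.
\end{align*}
Let $\Lambda_i\dfn(\|\bs d_i\|^2+2\ip{\bs d_i}{\bs H_i})/(2v)$. For a fixed vector $\bs d$ and a nonnegative function $\chi$, the Gaussian shift formula states that
\begin{align*}
\Expt\big[\chi(\bs H+\bs d)\,e^{-(\|\bs d\|^2+2\ip{\bs d}{\bs H})/(2v)}\big]=\Expt\chi(\bs H).
\end{align*}
We apply it twice:
\begin{align}
\Expt\big[\ind_\cG\ind_{\{\wh W(\bs Y_1^*,\bs Y_2^*)\ne W\}}e^{-\Lambda_1-\Lambda_2}\big]
&=\Expt\big[\ind_\cG\ind_{\{\wh W(\bs Y_1^*,\bs Y_2)\ne W\}}e^{-\Lambda_1}\big]\nonumber\\
&=\Pr\big(\cG,\wh W(\bs Y_1,\bs Y_2)\ne W\big).\label{eq:com}
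\end{align}
The first equality integrates over $\bs H_2$ given $(\Omega,\Omega',\bs H_1)$. After this step $\Omega'$ no longer appears, and the second equality integrates over $\bs H_1$ given $\Omega$.

By \eqref{eq:close} and \eqref{eq:rB}, on $\cB$ we have $(\|\bs d_1\|^2+\|\bs d_2\|^2)/(2v)\le(1+\delta)^2BT$. For each $i$ the vectors $\bs d_i$ and $\bs H_i$ are independent, so $\ip{\bs d_i}{\bs H_i}$ has mean zero and variance at most $v\cE'=O(T)$. By Chebyshev's inequality,
\begin{align*}
\Pr\big(\cB,\ \Lambda_1+\Lambda_2>((1+\delta)^2B+\delta)T\big)=o(1).
\end{align*}
Combining this with \eqref{eq:half}, \eqref{eq:com} and \eqref{eq:trunc}, the error probability of the original scheme satisfies
\begin{align*}
p_e\ge\frac\delta4\Big(\frac{\delta^3}{64}-o(1)\Big)e^{-((1+\delta)^2B+\delta)T}.
\end{align*}
Letting $T\to\infty$ and then $\delta\to0$ proves the claim, and with it the theorem.\hfill$\blacksquare$

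\section{Active Feedback}\label{sec:active}
When Terminal B may encode, it too can react to atypical noise, and the decomposition \eqref{eq:model} is lost. A comparison of two runs still gives a converse, which is tight when the number of messages is fixed.

\subsection{Main Result: The Exponent for a Fixed Number of Messages}
\begin{theorem}\label{thm:active}
Let $M\ge2$ and $A\dfn\frac M{M-1}N(\snr+\bsnr)$. Every active feedback scheme with error probability $p_e<\frac12$ satisfies
\begin{align}\label{eq:active}
p_e\ge(M-1)(1-2p_e)\exp\Big(-\frac{A+\sqrt A}{1-2p_e}\Big).
\end{align}
For fixed $M$, the optimal error exponent is exactly $\frac M{M-1}(\snr+\bsnr)$.
\end{theorem}

\begin{remark}
For $M=2$ the exponent is $2(\snr+\bsnr)$. The upper bound in \cite[Eq.~(14)]{KLW11} is the sum of $(\sqrt{x+1}+\sqrt x)^2$ over $x=\snr$ and $x=\bsnr$, which is more than twice as large.
\end{remark}

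\subsection{Proof of Theorem~\ref{thm:active}}
Under expected power constraints on both links, the exponent $\frac M{M-1}(\snr+\bsnr)$ is achievable for every fixed $M$ \cite[Theorem~2]{PD}. It is therefore enough to prove \eqref{eq:active}.

Rescale the feedback link so that $\wt\sigma=1$. For a run of the scheme, write $\bs\xi=(\bs X,\wt{\bs X})$ for the inputs, $\bs\zeta=(\bs Z,\wt{\bs Z})$ for the noises, and $\bs\eta=\bs\xi+\bs\zeta$ for the outputs. Let $\Phi$ denote the standard Gaussian density of the appropriate dimension. Given $S$ and $W=w$, the outputs have density
\begin{align*}
p_w(\bs y,\wt{\bs y})=\Phi\big(\bs y-\bs x(w,\wt{\bs y})\big)\,\Phi\big(\wt{\bs y}-\wt{\bs x}(\bs y)\big).
\end{align*}
Take two runs with the same $S$ and with messages $w\ne w'$, and mark the second by primes. Exchanging their forward outputs gives the identity
\begin{align}\label{eq:swap}
p_w(\bs y',\wt{\bs y})\,p_{w'}(\bs y,\wt{\bs y}')=\Phi(\bs\eta'-\bs\xi)\,\Phi(\bs\eta-\bs\xi')=p_w(\bs y,\wt{\bs y})\,p_{w'}(\bs y',\wt{\bs y}')\,e^{-\Lambda},
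\end{align}
where
\begin{align*}
\Lambda\dfn\ip{\bs\xi-\bs\xi'}{\bs\eta-\bs\eta'}=\|\bs\xi-\bs\xi'\|^2+\ip{\bs\xi-\bs\xi'}{\bs\zeta-\bs\zeta'}.
\end{align*}

Now let $(W,W')$ be uniform over ordered pairs of distinct messages, and let the two runs have independent noises. Let $\cD$ be the event that both runs are decoded correctly, so that $\Pr(\cD)\ge1-2p_e$. Put $\epsilon_{ww'}\dfn\Pr(\wh W=w'\mid W=w,S)$. Integrating \eqref{eq:swap} over the set where $\bs y$ is decoded as $w$ and $\bs y'$ as $w'$, we get
\begin{align*}
\epsilon_{ww'}\,\epsilon_{w'w}=\Expt\big[\ind_\cD e^{-\Lambda}\mid W=w,W'=w',S\big].
\end{align*}
Take square roots. Bound the left side above by $(\epsilon_{ww'}+\epsilon_{w'w})/2$, and the right side below using Jensen's inequality. Averaging over $(W,W',S)$, and using Jensen's inequality once more, gives
\begin{align}\label{eq:jensen}
\frac{p_e}{M-1}\ge\Expt\big[\ind_\cD e^{-\Lambda/2}\big]\ge\Pr(\cD)\exp\Big(-\frac{\Expt|\Lambda|}{2\Pr(\cD)}\Big).
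\end{align}

It remains to bound $\Expt|\Lambda|$. Let $\bs m_w\dfn\Expt[\bs\xi\mid W=w,S]$. Then
\begin{align*}
\Expt\ip{\bs\xi}{\bs\xi'}=\frac{\Expt\big[\|\sum_w\bs m_w\|^2-\sum_w\|\bs m_w\|^2\big]}{M(M-1)}\ge-\frac{\Expt\|\bs\xi\|^2}{M-1},
\end{align*}
and so $\Expt\|\bs\xi-\bs\xi'\|^2\le2A$. Order the coordinates by time, with the forward link first at each time. Then $\ip{\bs\xi-\bs\xi'}{\bs\zeta-\bs\zeta'}$ is a sum of martingale differences, with variance $2\Expt\|\bs\xi-\bs\xi'\|^2\le4A$. Thus $\Expt|\Lambda|\le2A+2\sqrt A$, and \eqref{eq:active} follows from \eqref{eq:jensen}.\hfill$\blacksquare$

\section{Discussion}
Wherever Theorems~\ref{thm:band} and~\ref{thm:wide} give the exact exponent, it is attained by an ordinary block code, one test and one retransmission. In these regimes no iterative use of noisy output feedback, linear or otherwise, can improve the exponent. As in \cite{KLW07}, the schemes rely on the power constraint being in expectation, since the rare retransmission is sent at very high power.

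Two cases remain open. The first is limited bandwidth below the critical rate, where we have only bounds, and where the non-feedback problem is itself not fully solved. The second is active feedback at positive rates. There, Theorem~\ref{thm:band} gives a lower bound on the exponent and \eqref{eq:active} gives the upper bound $\snr+\bsnr-R$, but the two do not meet.

\appendices
\section{Proof of Lemma~\ref{lem:sc}}\label{app:sc}
Put $\alpha=A/J$. Let $q$ and $\Phi$ be the densities of $\cN(0,1+\alpha)$ and $\cN(0,1)$, and let $L\dfn\prod_{j=1}^Jq(V_j)/\Phi(\zeta_j)$. For every nonnegative function $\chi$,
\begin{align*}
\Expt\Big[\chi(V_j)\frac{q(V_j)}{\Phi(\zeta_j)}\,\Big|\,\cF_{j-1}\Big]=\int\chi(y)q(y)\,dy.
\end{align*}
Hence $L$ is the density of a probability measure under which $V^J$ is i.i.d.\ with law $q$ and is independent of the uniform message $W$. Writing $\pi(w\mid V^J)\dfn\Pr(W'=w\mid V^J)$, it follows that $\Expt[L\,\pi(W\mid V^J)]=1/M$. So for every real $\beta$,
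\begin{align}\label{eq:meta}
\Pr(W'=W)=\Expt\,\pi(W\mid V^J)\le\Pr(-\ln L>\beta)+\frac{e^\beta}M.
\end{align}
A direct computation gives
\begin{align*}
-\ln L=\frac J2\ln(1+\alpha)+\frac{\sum_j\xi_j^2-A}{2(1+\alpha)}+\frac{\sum_j\big(2\xi_j\zeta_j-\alpha(\zeta_j^2-1)\big)}{2(1+\alpha)}.
\end{align*}
The second term is nonpositive. The third is a sum of martingale differences, with variance at most $(4A+2J\alpha^2)/(4(1+\alpha)^2)\le A$. Take $\beta=\frac J2\ln(1+\alpha)+\gamma$ in \eqref{eq:meta} and apply Chebyshev's inequality. The second bound in the lemma follows from $\ln(1+\alpha)\le\alpha$.\hfill$\blacksquare$

\section{Proofs of Lemma~\ref{lem:calc} and Corollary~\ref{cor:cap}}\label{app:calc}
The range $0<R<C$ corresponds to $0<k<P$. We have
\begin{align}\label{eq:ft}
\frac{\partial f}{\partial t}=\frac1{2v}\Big(\frac{kP}{(k+t)^2}-s(t)\Big).
\end{align}
This has a negative derivative in $t$, is positive at $t=0$, and tends to $-\infty$ as $t\to1$. Part (i) follows, and the solution $t=t(k)$ is smooth by the implicit function theorem.

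Since $s\ge1$, equation \eqref{eq:stat} gives $t\le\sqrt{kP}-k$. Thus $t\to0$ both as $k\to0$ and as $k\to P$. At $k=P$ the maximizer is $t=0$, so $E_{sp}$ is continuous at $C$ and vanishes there. Using \eqref{eq:stat} and $dk/dR=2(1+k)$,
\begin{align*}
\frac{dE_{sp}}{dR}=2(1+k)\frac{\partial f}{\partial k}=-\frac{(1+k)tP}{v(k+t)^2}=-\frac{(1+k)\,t\,s(t)}{vk}.
\end{align*}
This proves (ii).

For (iii), note that $\rho>t/k$. As $k\to0$ we have $(1+t/k)^2=P/(ks(t))\to\infty$, so $\rho\to\infty$. As $k\to P$ we have $\rho\to0$. Consider any point at which $\rho\le1$. There $t<k$, so both partial derivatives of $(k+t)^2s(t)/k$ are positive. This expression equals $P$ along the curve $t=t(k)$, and hence $t'(k)<0$. The formula for $\rho$ then shows that $d\rho/dk<0$. A function whose derivative is negative wherever its value is at most $1$ stays below $1$ after it first reaches that level. This proves (iii).

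For (iv), write
\begin{align*}
f(t,k)=\frac t{2v}\Big(\frac P{k+t}-\frac1{1-t}\Big)+\frac t{2(1-t)}+\frac12\ln(1-t).
\end{align*}
At the maximizer, $P/(k+t)=(1+t/k)s(t)>1/(1-t)$. Decreasing $v$ while keeping this $t$ fixed therefore strictly increases $f$.

Finally, we prove Corollary~\ref{cor:cap}. The function $f$ is smooth near $(t,k)=(0,P)$, and $f(0,k)=0$. By \eqref{eq:ft},
\begin{align*}
\frac{\partial f}{\partial t}(0,k)=\frac{P-k}{2vk},\qquad\frac{\partial^2f}{\partial t^2}(0,P)=-\frac{2+(2-v)P}{2vP}.
\end{align*}
Since the maximizer tends to $0$ as $k\uparrow P$,
\begin{align*}
\max_tf(t,k)=(1+o(1))\frac{(P-k)^2}{4vP\,(2+(2-v)P)}.
\end{align*}
Substituting $P-k=(2+o(1))(1+P)(C-R)$ and applying Theorem~\ref{thm:band} completes the proof.\hfill$\blacksquare$

\end{document}
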